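\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\Exp}{\textnormal{\textsc{ExpTime}}}
\newcommand{\TwoExp}{\textnormal{2\textsc{ExpTime}}}
\newcommand{\Sat}{\mathsf{Sat}}
\newcommand{\GSat}{\mathsf{GSat}}
\newcommand{\MSat}{\mu\mathsf{Sat}}
\newcommand{\TSat}{\mu\mathsf{Sat}^{\pm}}
\newcommand{\Strict}{\mathsf{Strict}}
\newcommand{\Iter}{\mathsf{Iter}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\hearts}{\heartsuit}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\size}{\mathsf{size}}
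\newcommand{\Sub}{\mathsf{Sub}}
\newcommand{\pat}{\mathsf{pat}}
\newcommand{\outs}{\mathsf{out}}
\newcommand{\ins}{\mathsf{in}}
\newcommand{\step}{\rightsquigarrow}
\newcommand{\lep}{\le_{\mathrm p}}
\newcommand{\game}{\mathsf{G}_\chi}

\title{Fixpoint Elimination and an Exact \textsc{ExpTime} Criterion\\
for Coalgebraic $\mu$-Calculi}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The coalgebraic $\mu$-calculus covers fixpoint logics over relational, weighted, probabilistic and game-based systems. Hausmann and Schr\"oder have shown that its satisfiability problem is in \Exp{} whenever the strict one-step satisfiability problem of the underlying logic is. We prove this bound under a strictly weaker hypothesis, which is also necessary for every logic that has a box modality. For such logics, we show that satisfiability in the $\mu$-calculus is polynomial-time equivalent to satisfiability of fixpoint-free formulae under global assumptions. Our upper bound moreover allows converse modalities, and thus yields \Exp{} bounds for two-way probabilistic and graded $\mu$-calculi with polynomial inequalities. Three unconditional separations delimit the result. The $\mu$-calculus can be in \Exp{} although strict one-step satisfiability needs doubly exponential time. It can be \TwoExp-complete although plain modal satisfiability is in \Exp. In the absence of a box, it can be \TwoExp-complete even though satisfiability under global assumptions is in \Exp.
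\end{abstract}

\section{Introduction}\label{sec:intro}

The modal $\mu$-calculus~\cite{Koz83} has counterparts for many kinds of systems. Their modalities count successors, compare probabilities, or describe what a coalition of agents can enforce. The \emph{coalgebraic $\mu$-calculus}~\cite{CKP11} treats these logics together, taking the type of systems and the meaning of the modalities as parameters. One would like to read off the complexity of each instance from a simpler problem in which fixpoints play no role.

The most general result of this kind is due to Hausmann and Schr\"oder~\cite[Theorem~6.5]{HS24}: satisfiability is in \Exp{} if the \emph{strict one-step satisfiability problem} is. That problem asks whether a conjunction of $n$ modal literals can be satisfied using only successors whose propositional types lie in a given set $\Theta$. It has to be solved for each of the doubly exponentially many sets $\Theta$, although formulae of moderate size give rise to very few of them. It is therefore natural to ask whether the hypothesis is necessary and, if it is not, what the exact condition is.

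We answer both questions for all logics that have \emph{boxes}, that is, modalities that constrain all successors of a state. These include the relational, graded, probabilistic and alternating-time logics. Our criterion is that a problem $\Iter$, \emph{iterated one-step satisfiability}, is in \Exp. In $\Iter$, the sets $\Theta$ are generated from a succinct description. Write $\Strict$ for the strict one-step problem, $\Sat$ and $\GSat$ for satisfiability of fixpoint-free formulae without and with global assumptions, and $\MSat$ and $\TSat$ for satisfiability in the $\mu$-calculus without and with converse modalities. For every logic, membership in \Exp{} is passed on along the chain
\begin{equation}\label{eq:chain}
\Strict\ \Longrightarrow\ \underbrace{\Iter\ \Longrightarrow\ \TSat\ \Longrightarrow\ \MSat\ \Longrightarrow\ \GSat}_{\text{equivalent for logics with boxes}}\ \Longrightarrow\ \Sat
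\end{equation}
(Theorems~\ref{thm:upper} and~\ref{thm:exact}). The theorem of Hausmann and Schr\"oder is the implication from $\Strict$ to $\MSat$. For logics with boxes, we show moreover that $\MSat$ and $\GSat$ are equivalent under polynomial-time many-one reductions. Thus fixpoints of arbitrary alternation depth cost no more than a global assumption, whatever the complexity of the logic may be.

The outer two implications in~\eqref{eq:chain} cannot be reversed, even for logics with boxes. So our hypothesis is strictly weaker than the previous one, and it cannot be relaxed to a bound on the basic modal logic. One might hope that $\MSat$ and $\GSat$ are simultaneously in \Exp{} for \emph{all} logics. We disprove this too (Theorems~\ref{thm:notnec} and~\ref{thm:notsuff}). The separating logics are obtained by diagonalization. Among the familiar logics, the new upper bounds concern converse modalities (Corollary~\ref{cor:examples}).

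\paragraph{Overview of the material}
Section~\ref{sec:prelims} fixes the framework. In Section~\ref{sec:systems}, we introduce one-step systems, which are the instances of $\Iter$, and express them by global assumptions. In Section~\ref{sec:games}, we define a satisfiability game for two-way formulae and encode it as a one-step system of polynomial size. The main theorems are assembled in Section~\ref{sec:main}, and the separations are proved in Section~\ref{sec:sep}.

\paragraph{Related Work}
Before~\cite{HS24}, generic \Exp{} bounds required tractable sets of tableau rules~\cite{CKP11,FLV10}. Kupke, Pattinson and Schr\"oder~\cite{KPS22} bound $\GSat$ under the strict one-step hypothesis. We use their coalgebraic version of type elimination~\cite{Pra79} and their observation on small one-step models.

Our game adapts the satisfiability game of~\cite{HS24}, adding the path summaries that Vardi~\cite{Var98} introduced for the two-way $\mu$-calculus. The passage from parity to safety by bounded counters is that of Bernet, Janin and Walukiewicz~\cite{BJW02}. In the relational setting, De~Giacomo~\cite{DG96} eliminates converse from PDL, and Hladik and Sattler~\cite{HlS03} translate looping automata into description logics. The two-way graded $\mu$-calculus, even with graded converse modalities, is known to be in \Exp~\cite{BLMV08}.

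Hemaspaandra~\cite{Hem96} shows that a universal modality can make a decidable normal modal logic undecidable. In the coalgebraic setting the possible increase is limited to one exponential (Lemmas~\ref{lem:strict} and~\ref{lem:small}). Our examples attain this limit by combining neighbourhood functors in the style of~\cite{SP10} with a stage construction of the kind used for oracles~\cite{BGS75}.

\section{The Two-Way Coalgebraic \texorpdfstring{$\mu$}{mu}-Calculus}\label{sec:prelims}

We work in the framework of~\cite{HS24}, to which we add converse modalities.

\paragraph{Logics}
A \emph{logic} $L$ consists of a set functor $F$ and a set $\Lambda$ of modalities of finite arities, interpreted by monotone predicate liftings. That is, for a $k$-ary $\hearts\in\Lambda$ we have a relation $t\models\hearts(A_1,\dots,A_k)$ between $t\in FX$ and subsets $A_i\subseteq X$. It is monotone in each $A_i$, and natural: for $g\colon X\to Y$, we have $Fg(t)\models\hearts(B_1,\dots,B_k)$ iff $t\models\hearts(g^{-1}[B_1],\dots,g^{-1}[B_k])$. Each $\hearts$ has a dual $\overline\hearts\in\Lambda$, where $t\models\overline\hearts(A_1,\dots,A_k)$ iff $t\not\models\hearts(X\setminus A_1,\dots,X\setminus A_k)$. Modalities are coded as strings; membership in $\Lambda$, arities and duals are computable in polynomial time.

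\emph{Throughout, logics have infinitely many propositional atoms.} Thus $F=\Pow(\mathsf{At})\times F_0$, the atoms and their negations are nullary modalities that read the first component, and all other modalities read the second. Adding atoms does not affect the hypothesis of~\cite{HS24}. We assume that $F_0X\ne\emptyset$ for $X\neq\emptyset$. Naturality and monotonicity give the following principle.

\begin{lem}[Transport]\label{lem:transport}
Let $g\colon X\to Y$ and $g[A_i]\subseteq B_i$ for all $i$. If $t\models\hearts(A_1,\dots,A_k)$, then $Fg(t)\models\hearts(B_1,\dots,B_k)$.
\end{lem}

\paragraph{Syntax and semantics}
A unary modality $\hearts$ is \emph{relational} if there is a natural transformation $\sigma\colon F\to\Pow$ such that $t\models\hearts(A)$ iff $\sigma(t)\subseteq A$. We fix a polynomial-time decidable, possibly empty set of relational modalities. We write them as $[r]$, with duals $\langle r\rangle$ and transformations $\sigma^r$. Formulae are given by
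\[
\phi::=\bot\mid\top\mid\phi\wedge\phi\mid\phi\vee\phi\mid\hearts(\phi,\dots,\phi)\mid X\mid\mu X.\,\phi\mid\nu X.\,\phi\mid[r^-]\phi\mid\langle r^-\rangle\phi .
\]
They are interpreted over coalgebras $\xi\colon C\to FC$, with the usual clauses for connectives and fixpoints. We have $x\models\hearts(\phi_1,\dots,\phi_k)$ iff $\xi(x)\models\hearts(\sem{\phi_1},\dots,\sem{\phi_k})$, where $\sem\phi\subseteq C$ is the extension of $\phi$. Write $x\to_r y$ if $y\in\sigma^r(\xi(x))$. Then $y\models[r^-]\phi$ iff all $x$ with $x\to_r y$ satisfy $\phi$, and $y\models\langle r^-\rangle\phi$ iff some such $x$ does. A formula is \emph{one-way} if it contains no converse modalities $[r^-],\langle r^-\rangle$, and \emph{basic} if it also contains no fixpoints or fixpoint variables. Formulae need not be guarded.

The problems $\TSat(L)$, $\MSat(L)$ and $\Sat(L)$ ask whether a closed formula, a closed one-way formula, or a basic formula, respectively, holds at some state of some coalgebra. The problem $\GSat(L)$ asks, for basic $\phi$ and $\psi$, whether there is a coalgebra in which $\phi$ holds somewhere and $\psi$ holds everywhere. We write $\lep$ for polynomial-time many-one reducibility.

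\paragraph{One-step satisfiability}
A \emph{one-step pair} $(\gamma,\Theta)$ over a finite set $V$ of variables consists of a finite set $\gamma$ of \emph{literals} $\hearts(v_1,\dots,v_k)$, in which no variable occurs twice, and a set $\Theta\subseteq\Pow(V)$ with $\emptyset\in\Theta$. Put $\sem v=\{u\in\Theta\mid v\in u\}$. The pair is \emph{satisfiable} if there is $t\in F\Theta$ such that $t\models\hearts(\sem{v_1},\dots,\sem{v_k})$ for all literals in $\gamma$.

By transport, enlarging $\Theta$ preserves satisfiability, and variables not occurring in $\gamma$ can be deleted. Our convention $\emptyset\in\Theta$ is harmless: adding $\emptyset$ to a nonempty $\Theta$ makes no difference, since $\emptyset$ can be mapped to any other member. The problem $\Strict(L)$ asks whether a pair without unused variables is satisfiable. Its running time is measured in terms of $\size(\gamma)$ alone, the length of $\gamma$ with variables counted as single symbols.

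The logic has the \emph{one-step polysize model property (OSPMP)} if for every satisfiable $(\gamma,\Theta)$ there is a satisfiable $(\gamma,\Theta_0)$ with $\Theta_0\subseteq\Theta$ and $|\Theta_0|$ polynomially bounded in $\size(\gamma)$. It is \emph{branching} if the bound $|\Theta_0|\le2$ fails for some pair. In particular, a logic that is not branching has the OSPMP.

\begin{defi}[Boxes]\label{def:box}
A unary modality $\Box$ is a \emph{box for} $\hearts$ if for all $t\in FX$ we have $t\models\Box(X)$, and
\[
t\models\Box(B)\ \text{ and }\ t\models\hearts(A_1,\dots,A_k)\quad\text{imply}\quad t\models\hearts(A_1\cap B,\dots,A_k\cap B).
\]
The logic \emph{has boxes} if from each $\hearts\in\Lambda$ of positive arity one can compute a box $\Box_\hearts\in\Lambda$ for $\hearts$ in polynomial time.
\end{defi}

\begin{exa}[Logics with boxes]\label{ex:logics}
Over Kripke models, the usual $\Box$ is a box. Over multigraphs and Markov chains, take the modality stating that the complement of its argument has weight $0$. It is a box for the graded and probabilistic modalities, including the monotone polynomial inequalities of~\cite{HS24}; we take probabilities to be real numbers. In the alternating-time $\mu$-calculus~\cite{AHK02}, with a fixed set of agents, the modality of the empty coalition is a box. All these boxes are relational, with $\sigma(t)$ the set of successors, the support, or the set of outcomes of $t$. The monotone $\mu$-calculus has no boxes but has the OSPMP. For all these logics, $\Strict$ is in \Exp~\cite[Sections~4 and~6]{HS24}, \cite{CKP11,KPS22}.
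\end{exa}

\paragraph{Games and automata}
Parity games are played by $\exists$ and $\forall$. A player who cannot move loses, and $\exists$ wins an infinite play if the greatest priority seen infinitely often is even. She has a single history-free strategy that wins from all her winning positions, also on infinite arenas~\cite{EJ91,Zie98}.

Let $\chi$ be a closed formula in which no variable is bound twice, and let $\Sub$ be its set of subformulae. The \emph{model checking game} over $(C,\xi)$ has positions $(x,\phi)\in C\times\Sub$, and the following moves.
\begin{itemize}
\item At $\bot$, player $\exists$ is stuck, and at $\top$, player $\forall$ is. Player $\exists$ picks disjuncts and $\forall$ picks conjuncts. From $X$ and from its binder $\mu X.\,\psi$ or $\nu X.\,\psi$, the play goes to the body $\psi$. These moves keep the state $x$, and are called \emph{local}.
\item At $(x,\hearts(\psi_1,\dots,\psi_k))$, player $\exists$ picks sets with $\xi(x)\models\hearts(A_1,\dots,A_k)$, and $\forall$ picks a position $(y,\psi_i)$ with $y\in A_i$. We count this as one move.
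\item At $(x,\langle r^-\rangle\psi)$, player $\exists$ picks $(y,\psi)$ with $y\to_r x$. At $(x,[r^-]\psi)$, player $\forall$ does so.
\end{itemize}

\begin{fact}[Model checking {\cite[Section~3]{HS24}}]\label{fact:mc}
One can compute in polynomial time a map $\Omega\colon\Sub\to\{0,\dots,d\}$, with $d=O(|\chi|)$, such that for all coalgebras, $x\models\chi$ iff $\exists$ wins $(x,\chi)$ when each $(x,\phi)$ has priority $\Omega(\phi)$.
\end{fact}

The cited result covers converse modalities, since we may record the sets of predecessors as further components of the coalgebra.

\begin{fact}[Determinization {\cite{Pit07}}]\label{fact:det}
A nondeterministic B\"uchi automaton with $n$ states has an equivalent deterministic parity automaton with $O(n)$ priorities whose states are strings of length polynomial in $n$. Priorities and successor states are computable in polynomial time, given the transition relation of the B\"uchi automaton for the letter read.
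\end{fact}

\section{One-Step Systems and Global Assumptions}\label{sec:systems}

We now define the problem that replaces $\Strict$. It asks for a set of nodes, each of which is one-step satisfiable over the others.

\begin{defi}[One-step systems]\label{def:system}
A \emph{one-step system} consists of a finite set $\gamma$ of literals over $V$, with no variable occurring twice, together with Boolean circuits that specify
\begin{itemize}
\item a set $Z\subseteq\{0,1\}^\ell$ of \emph{nodes}, a set $I\subseteq Z$ of \emph{initial} nodes, and a set $\gamma_z\subseteq\gamma$ for each $z\in Z$;
\item a relation $E\subseteq Z\times\Pow(V)\times Z$, and \emph{side relations} $E_1,\dots,E_k\subseteq Z\times Z$, where $k\ge0$.
\end{itemize}
The system is \emph{pure} if $k=0$. For $S\subseteq Z$, put
\[
\Theta_z(S)=\{\emptyset\}\cup\{u\subseteq V\mid E(z,u,z')\text{ for some }z'\in S\}.
\]
The set $S$ is \emph{stable} if for each $z\in S$,
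\begin{enumerate}
\item[(S1)] the pair $(\gamma_z,\Theta_z(S))$ is satisfiable, and
\item[(S2)] for each $j\in\{1,\dots,k\}$, there is $z'\in S$ with $E_j(z,z')$.
\end{enumerate}
The system is \emph{solvable} if some stable set meets $I$. We write $\Iter(L)$ for the problem of deciding solvability.
\end{defi}

\begin{lem}[Iteration]\label{lem:strict}
If $\Strict(L)$ is in \Exp{} (in \TwoExp), then so is $\Iter(L)$.
\end{lem}
\begin{proof}
Both (S1) and (S2) are monotone in $S$. Hence we obtain the largest stable set by starting from $Z$ and deleting violating nodes as long as there are any. This takes exponential time, apart from exponentially many calls to $\Strict(L)$ on subsets of $\gamma$.
\end{proof}

The next observation is essentially from~\cite{KPS22}.

\begin{lem}[Explicit one-step pairs]\label{lem:small}
Let $\Sat(L)$ be in \Exp. Then $\Strict(L)$ is in \TwoExp, and it is in \Exp{} if $L$ has the OSPMP.
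\end{lem}
\begin{proof}
Given $(\gamma,\Theta)$, regard the variables as fresh atoms. Let $\delta$ be the disjunctive normal form whose satisfying assignments are the members of $\Theta$, and let $\phi$ be the conjunction of all $\hearts(v_1\wedge\delta,\dots,v_k\wedge\delta)$ for $\hearts(v_1,\dots,v_k)\in\gamma$.

If $t\in F\Theta$ satisfies $\gamma$, then $\phi$ holds in the coalgebra on $\Theta$ that maps $u$ to $t$ with the fresh atoms set according to $u$. Conversely, if $x\models\phi$, transport $\xi(x)$ along the map that sends a state to its set of true variables if that set is in $\Theta$, and to $\emptyset$ otherwise. So $\phi$ and $(\gamma,\Theta)$ are equisatisfiable.

The size of $\phi$ is polynomial in $\size(\gamma)+|\Theta|$, which gives the first claim. For the second, try all subsets of $\Theta$ of the polynomial size provided by the OSPMP.
\end{proof}

Side relations can be simulated by the modalities of any branching logic.

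\begin{lem}[Removing side relations]\label{lem:pure}
If $L$ is branching, then $\Iter(L)$ reduces in polynomial time to solvability of pure systems.
\end{lem}
\begin{proof}
Fix a satisfiable pair $(\gamma^\circ,\Theta^\circ)$ over fresh variables such that $\Theta^\circ=\{\emptyset,u_1,\dots,u_m\}$ is minimal for $\gamma^\circ$ and has at least three elements. The new nodes are $(z,j)$ for $z\in Z$ and $0\le j\le k$, and the initial ones are $(z,k)$ for $z\in I$.

The node $(z,0)$ carries $\gamma_z$, and has an edge labelled $u$ to $(z',k)$ whenever $E(z,u,z')$. For $j\ge1$, the node $(z,j)$ carries $\gamma^\circ$. It has an edge labelled $u_1$ to $(z,j-1)$, and edges labelled $u_2,\dots,u_m$ to each $(z',k)$ with $E_j(z,z')$. By minimality, (S1) holds at this node for a set $S'$ iff $S'$ contains both $(z,j-1)$ and one of these $(z',k)$. Hence a stable set $S$ of the old system gives the stable set $S\times\{0,\dots,k\}$, and a stable set $S'$ of the new system gives the stable set $\{z\mid(z,k)\in S'\}$.
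\end{proof}

Boxes allow a state to tell its successors which node it represents. This is all that is needed to express a pure system in the basic logic.

\begin{lem}[From systems to global assumptions]\label{lem:global}
If $L$ has boxes, then solvability of pure systems reduces in polynomial time to $\GSat(L)$.
\end{lem}
\begin{proof}
Regard the variables in $V$ as fresh atoms. Take further fresh atoms $\mathsf c=(\mathsf c_1,\dots,\mathsf c_\ell)$ for the current node and $\mathsf d=(\mathsf d_1,\dots,\mathsf d_\ell)$ for the previous node. We can use circuits over these atoms as formulae, by adding an atom and a global defining equivalence for each gate. Put $\phi=I(\mathsf c)$. Let $\psi$ be the conjunction of $Z(\mathsf c)$, of
\begin{equation}\label{eq:edge}
\textstyle\bigvee V\ \to\ E(\mathsf d,V,\mathsf c),
\end{equation}
and, for each literal $\lambda=\hearts(v_1,\dots,v_k)\in\gamma$, of
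\begin{equation}\label{eq:copy}
\text{``}\lambda\in\gamma_{\mathsf c}\text{''}\ \to\ \lambda\wedge\bigwedge_{i=1}^\ell\big((\mathsf c_i\to\Box_\hearts\mathsf d_i)\wedge(\neg\mathsf c_i\to\Box_\hearts\neg\mathsf d_i)\big).
\end{equation}
The large conjunction is omitted if $\hearts$ is nullary. All premises are propositional, so $\psi$ is a basic formula of polynomial size.

Suppose that $\psi$ holds throughout $(C,\xi)$ and $\phi$ holds somewhere. Let $S$ be the set of values that $\mathsf c$ takes in $C$; it meets $I$. Let $x$ be a state at which $\mathsf c$ has value $z$, and let $K$ be the set of states at which $\mathsf d$ has value $z$. For each literal $\hearts(v_1,\dots,v_k)\in\gamma_z$, formula~\eqref{eq:copy} and $\ell$ applications of Definition~\ref{def:box} give
\[
\xi(x)\models\hearts(\sem{v_1}\cap K,\dots,\sem{v_k}\cap K).
\]
Map each $y\in K$ to the set of variables true at $y$, and all other states to $\emptyset$. By~\eqref{eq:edge}, this map takes values in $\Theta_z(S)$. Transport along it shows (S1) for $z$.

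Conversely, let $S$ be stable and meet $I$. Let $C$ consist of the triples $(z_0,u,z)\in S\times\Pow(V)\times S$ such that $u=\emptyset$ or $E(z_0,u,z)$. For $z\in S$, choose $t_z\in F\Theta_z(S)$ satisfying $\gamma_z$, and a map $g_z\colon\Theta_z(S)\to C$ with $g_z(u)$ of the form $(z,u,z')$. Let $\xi(z_0,u,z)$ be $Fg_z(t_z)$, with the fresh atoms reset so that $\mathsf d$, $V$ and $\mathsf c$ have the values $z_0$, $u$ and $z$, and the gates have the resulting values.

Then $Z(\mathsf c)$ and~\eqref{eq:edge} hold everywhere, and the literals in $\gamma_z$ hold at $(z_0,u,z)$ by transport. So do the required boxes in~\eqref{eq:copy}, because $t_z\models\Box_\hearts(\Theta_z(S))$ and $\mathsf d$ has value $z$ throughout the image of $g_z$. Finally, $\phi$ holds at $(z,\emptyset,z)$ for $z\in S\cap I$.
\end{proof}

In the opposite direction, global assumptions reduce to fixpoints even without boxes.

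\begin{lem}[From global assumptions to fixpoints]\label{lem:nu}
For every logic, $\GSat(L)\lep\MSat(L)$.
\end{lem}
\begin{proof}
For basic $\alpha$, obtain $\alpha^X$ by recursively replacing each argument $\beta$ of a modality with $\beta^X\wedge X$. Given $(\phi,\psi)$, let $\chi$ be $\phi^X\wedge X$ with $\nu X.\,\psi^X$ substituted for $X$. If $\psi$ holds throughout a coalgebra, then so does $\nu X.\,\psi^X$, and $\chi$ holds wherever $\phi$ does.

Conversely, let $\chi$ hold at $x_0$ in $(C,\xi)$, and put $D=\sem{\nu X.\,\psi^X}$, so $x_0\in D$. Choose a map $g\colon C\to D$ that is the identity on $D$, and equip $D$ with the structure $x\mapsto Fg(\xi(x))$. By induction on $\alpha$, using transport for modalities, every $x\in D$ that satisfies $\alpha^X$ in $C$ under $X\mapsto D$ satisfies $\alpha$ in $D$. Hence $\psi$ holds throughout $D$, and $\phi$ holds at $x_0$.
\end{proof}

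\section{Satisfiability Games}\label{sec:games}

\emph{For this section, we fix a closed formula $\chi$ in which no variable is bound twice}, with $\Sub$, $\Omega$ and $d$ as in Fact~\ref{fact:mc}. We let $r$ range over the indices whose converse modalities occur in $\chi$. In the satisfiability game, $\exists$ describes a tree-shaped model together with a strategy in its model checking game, and $\forall$ chooses a branch.

A \emph{step} is a triple $(\phi,p,\psi)\in\Sub\times\{0,\dots,d\}\times\Sub$. We write $\phi\step\psi$ for $(\phi,\Omega(\phi),\psi)$. Sets of steps are composed by
\[
T;T'=\{(\phi,\max(p,p'),\phi'')\mid(\phi,p,\phi')\in T,\ (\phi',p',\phi'')\in T'\text{ for some }\phi'\}.
\]
The \emph{summary} of a segment of a model checking play from $(x,\phi)$ to $(y,\psi)$ is $(\phi,p,\psi)$. Here $p$ is the greatest priority of a position from which a move is made in the segment, or $0$ if no move is made.

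\begin{defi}[Profiles]
A \emph{profile} $a$ consists of a set $\Gamma_a\subseteq\Sub\setminus\{\bot\}$ and a set $T_a$ of steps between members of $\Gamma_a$, subject to the following conditions.
\begin{enumerate}
\item[(P1)] Let $\phi\in\Gamma_a$. Then $T_a$ contains $\phi\step\psi$ for both conjuncts $\psi$ if $\phi$ is a conjunction, for some disjunct $\psi$ if $\phi$ is a disjunction, and for the associated body $\psi$ if $\phi$ is a fixpoint or a variable.
\item[(P2)] We have $(\phi,0,\phi)\in T_a$ for all $\phi\in\Gamma_a$, and $T_a;T_a\subseteq T_a$. No step $(\phi,p,\phi)$ with $p$ odd is in $T_a$.
\end{enumerate}
\end{defi}

Let $V$ contain a variable $v_{\phi,i}$ for each $\phi=\hearts(\psi_1,\dots,\psi_k)\in\Sub$ and $1\le i\le k$, and two variables $s_r,w_r$ for each $r$. The variable $s_r$ will mark $r$-successors, and $w_r$ will mark the tree parent of a node that was created as an $r$-predecessor. A \emph{forward label} is a nonempty subset of $V$ containing no $w_r$. An \emph{$r$-backward label} is a subset of $V$ containing $w_r$ and no other $w_{r'}$. For a profile $a$ and a label $u$, put
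\begin{align*}
\outs(a,u)&=\{\phi\step\psi_i\mid\phi=\hearts(\psi_1,\dots,\psi_k)\in\Gamma_a,\ v_{\phi,i}\in u\},\\
\ins(a,u)&=\{\phi\step\psi\mid\phi=[r^-]\psi\in\Gamma_a,\ s_r\in u\}.
\end{align*}

\begin{defi}[Links]
A \emph{link} from a profile $a$ to a profile $b$ has a label $u$, a set $D$ of \emph{downward} steps and a set $U$ of \emph{upward} steps. There are two kinds.
\begin{itemize}
\item In a \emph{forward link}, $u$ is a forward label, $D=\outs(a,u)$, and $U=\ins(b,u)$.
\item In a \emph{$\theta$-link}, for $\theta=\langle r^-\rangle\psi\in\Gamma_a$, the label $u$ is $r$-backward, $D=\ins(a,u)\cup\{\theta\step\psi\}$, and $U=\outs(b,u)$.
\end{itemize}
In both cases we require that the steps in $D$ end in $\Gamma_b$, that those in $U$ end in $\Gamma_a$, and that $D;T_b;U\subseteq T_a$. The \emph{letter} of the link is the set of steps $T_a;D$.
\end{defi}

A \emph{thread} of an infinite word of letters is an infinite sequence of steps $(\phi_i,p_i,\phi_{i+1})$, the $i$-th taken from the $i$-th letter. A word is \emph{good} if $\limsup_i p_i$ is even for all its threads. A B\"uchi automaton with polynomially many states accepts the other words: it guesses a thread, and an odd priority that recurs and is eventually never exceeded. By Fact~\ref{fact:det} and complementation, we obtain a deterministic parity automaton $\mathcal A$ for the good words, with initial state $q_0$.

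\begin{defi}[Satisfiability game]
The \emph{main positions} of $\game$ are the triples $(q,a,e)$, where $q$ is a state of $\mathcal A$, $a$ is a profile, and $e$ is $\emptyset$ or a backward label. They have the priority of $q$, and all intermediate positions have priority $0$. The \emph{initial} positions are the $(q_0,a,\emptyset)$ with $\chi\in\Gamma_a$. Put
\[
\gamma_{a,e}=\{\hearts(v_{\phi,1},\dots,v_{\phi,k})\mid\phi=\hearts(\psi_1,\dots,\psi_k)\in\Gamma_a\}\cup\{[r]s_r\mid\text{all }r\}\cup\{\langle r\rangle w_r\mid w_r\in e\}.
\]
At $(q,a,e)$, player $\forall$ chooses between two kinds of challenge.
\begin{enumerate}
\item He picks $\theta=\langle r^-\rangle\psi\in\Gamma_a$. Player $\exists$ picks a $\theta$-link from $a$ to some $b$, with label $u$, and the play moves to $(q',b,u)$.
\item He asks $\exists$ for a set $\Theta$ of forward labels such that $(\gamma_{a,e},\Theta\cup\{\emptyset,e\})$ is satisfiable, and then picks $u\in\Theta$. Player $\exists$ picks a forward link from $a$ to some $b$, with label $u$, and the play moves to $(q',b,\emptyset)$.
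\end{enumerate}
In both cases, $q'$ is the successor of $q$ under the letter of the link.
\end{defi}

Thus $\exists$ wins an infinite play from an initial position iff the letters of its links form a good word.

\begin{lem}[Soundness]\label{lem:sound}
If $\chi$ is satisfiable, then $\exists$ wins some initial position of $\game$.
\end{lem}
\begin{proof}
Let $x_0\models\chi$ in $(C,\xi)$. Fix a history-free strategy $\tau$ for $\exists$ in the model checking game that wins from all her winning positions. For $x\in C$, define $a_x=(\Gamma_x,T_x)$ as follows. The set $\Gamma_x$ consists of the $\phi$ such that she wins $(x,\phi)$. The set $T_x$ consists of the summaries of all segments that follow $\tau$, start at a winning position with state $x$, and end at a position with state $x$. This is a profile; in particular, a step $(\phi,p,\phi)\in T_x$ with $p$ odd could be repeated to give a losing play that follows $\tau$.

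For $\phi=\hearts(\psi_1,\dots,\psi_k)\in\Gamma_x$, let $A_i(x,\phi)$ be the sets that $\tau$ picks at $(x,\phi)$. Put
\[
u(x,y)=\{v_{\phi,i}\mid\phi\in\Gamma_x,\ y\in A_i(x,\phi)\}\cup\{s_r\mid x\to_r y\}.
\]
The steps in $\outs(a_x,u(x,y))$ summarize moves from $x$ to $y$, and those in $\ins(a_y,u(x,y))$ summarize moves from $y$ to $x$. All these moves start at winning positions and are consistent with $\tau$.

Player $\exists$ starts at $(q_0,a_{x_0},\emptyset)$ and keeps a state $x$ in memory. Her invariant is that the position has the form $(q,a_x,e)$, where either $e=\emptyset$, or $e=u(x,y)\cup\{w_r\}$ for some $y$ with $x\to_r y$.

If $\forall$ picks $\theta=\langle r^-\rangle\psi$, let $\tau$ move from $(x,\theta)$ to $(x',\psi)$, so $x'\to_r x$. She answers with the profile $a_{x'}$ and the label $u(x',x)\cup\{w_r\}$.

For the second challenge, she plays $\Theta=\{u(x,x')\mid x'\in C\}\setminus\{\emptyset\}$. To see that this is legal, define $g(x')=u(x,x')$, except that $g(y)=e$ if $e\ne\emptyset$. We have $\xi(x)\models\hearts(A_1(x,\phi),\dots,A_k(x,\phi))$ for the relevant $\phi$, and $\xi(x)\models[r](\{x'\mid x\to_r x'\})$ for all $r$. If $w_r\in e$, we also have $\xi(x)\models\langle r\rangle(\{y\})$. By transport, $Fg(\xi(x))$ satisfies $\gamma_{a_x,e}$. When $\forall$ picks $u(x,x')$, she answers with $a_{x'}$.

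In both cases she continues with $x'$, and the invariant is kept. The sets $D$ and $U$ summarize moves consistent with $\tau$ from $x$ to $x'$ and back. Hence they end in $\Gamma_{x'}$ and $\Gamma_x$, respectively, and $D;T_{x'};U\subseteq T_x$; so her answers are links. Finally, each step in the letter $T_x;D$ summarizes a nonempty segment from $x$ to $x'$ that starts at a winning position and follows $\tau$. Every thread therefore expands to an infinite play won by $\exists$, so the word of letters is good.
\end{proof}

\begin{lem}[Completeness]\label{lem:complete}
If $\exists$ wins some initial position of $\game$, then $\chi$ is satisfiable.
\end{lem}
\begin{proof}
Fix a winning strategy, and let $C$ be the tree of finite plays that follow it and end in main positions. Let $x\in C$ end in $(q,a_x,e)$, where $a_x=(\Gamma_x,T_x)$, and let $\Theta_x$ be the set that $\exists$ plays there. The node $x$ has a child $x\cdot\theta$ for each $\theta=\langle r^-\rangle\psi\in\Gamma_x$, and a child $x\cdot u$ for each $u\in\Theta_x$. Each tree edge carries a link.

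Choose $t_x\in F(\Theta_x\cup\{\emptyset,e\})$ satisfying $\gamma_{a_x,e}$, and put $\xi(x)=Fg_x(t_x)$. Here $g_x(u)=x\cdot u$ for $u\in\Theta_x$, $g_x(\emptyset)=x$, and $g_x(e)$ is the parent of $x$ if $e\neq\emptyset$. We note three facts.
\begin{enumerate}
\item[(a)] If $y=g_x(u)$ with $u\ne\emptyset$, then $x$ and $y$ are adjacent. The link between them contains $\outs(a_x,u)$ in the direction from $x$ to $y$, and $\ins(a_y,u)$ in the direction from $y$ to $x$.
\item[(b)] If $x\to_r y$, then $y=g_x(u)$ for some $u$ containing $s_r$.
\item[(c)] If $\theta=\langle r^-\rangle\psi\in\Gamma_x$, then $x\cdot\theta\to_r x$.
\end{enumerate}
Fact (a) is the definition of links. For (b), naturality gives $\sigma^r(\xi(x))=g_x[\sigma^r(t_x)]$, and $t_x$ satisfies $[r]s_r$. For (c), $t_{x\cdot\theta}$ satisfies $\langle r\rangle w_r$, and the only available label containing $w_r$ is mapped to $x$.

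We let $\exists$ play as follows at a position $(x,\phi)$ of the model checking game with $\phi\in\Gamma_x$. At a disjunction she follows a step provided by (P1). At $\phi=\hearts(\psi_1,\dots,\psi_k)$ she picks the sets $g_x[\sem{v_{\phi,i}}]$, which is legal by transport. At $\theta=\langle r^-\rangle\psi$ she moves to $x\cdot\theta$, which is legal by (c).

By (P1), (a) and (b), every move from such a position is then either local, with summary in $T_x$, or crosses a tree edge, with summary in the set $D$ or $U$ of its link according to the direction. So in a play from the root and $\chi$, every position $(x,\phi)$ has $\phi\in\Gamma_x$, and $\exists$ is never stuck. Moreover:
\begin{quote}
$(*)$\quad A segment that starts and ends at state $x$ and stays in the subtree of $x$ has its summary in $T_x$.
\end{quote}
This follows by induction on the length. The segment splits into local moves and excursions into the subtrees of children. The summary of an excursion into the subtree of $y$ lies in $D;T_y;U\subseteq T_x$, and (P2) allows us to compose the pieces.

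Consider an infinite play, and let $p$ be its greatest recurring priority. Suppose first that some state is visited infinitely often, and let $x$ be such a state of least depth. The play eventually stays in the subtree of $x$, since otherwise it would visit the parent of $x$ infinitely often. Some position $(x,\phi)$ recurs, and a suitable late segment between two of its occurrences has summary $(\phi,p,\phi)$. By $(*)$ and (P2), $p$ is even.

Otherwise, let $x_0$ be the root, and let $x_{i+1}$ be the state entered after the last visit to $x_i$. Inductively, $x_{i+1}$ is a child of $x_i$, and from then on the play stays in its subtree. Cut the play directly after these last visits. By $(*)$, the summary of the $i$-th piece lies in the letter of the link from $x_i$ to $x_{i+1}$. So the summaries form a thread. The branch $x_0,x_1,\dots$ is a play of $\game$ won by $\exists$, so again $p$ is even.

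By Fact~\ref{fact:mc}, the root satisfies $\chi$.
\end{proof}

The game has doubly exponentially many intermediate positions, but its main positions are strings of polynomial length. It remains to remove the parity condition.

\begin{lem}[Fixpoint elimination]\label{lem:elim}
From $\chi$, one can compute in polynomial time a one-step system that is solvable iff $\chi$ is satisfiable. If $\chi$ is one-way, then the system is pure.
\end{lem}
\begin{proof}
Let $N=2^{\mathrm{poly}(|\chi|)}$ bound the number of main positions. We keep a vector $\mathbf n$ of counters $n_p\in\{0,\dots,N\}$, one for each odd priority $p$ of $\mathcal A$. On leaving a main position of priority $p$, we reset all $n_{p'}$ with $p'<p$ to $0$, and increment $n_p$ if $p$ is odd. Write $\mathbf n^+$ for the result.

The nodes of the system are the tuples $z=(q,a,e,\mathbf n)$ for which this update does not overflow. The initial nodes are the initial positions with all counters $0$. Put $\gamma_z=\gamma_{a,e}$, and define the relations as follows, with $q'$ as in the game.
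\begin{itemize}
\item $E(z,u,z')$ holds if $z'=(q',b,\emptyset,\mathbf n^+)$ for a forward link from $a$ to $b$ with label $u$. It also holds if $u=e\ne\emptyset$ and $z'=z$.
\item There is a side relation $E_\theta$ for each $\theta=\langle r^-\rangle\psi\in\Sub$. If $\theta\in\Gamma_a$, then $E_\theta(z,z')$ holds if $z'=(q',b,u,\mathbf n^+)$ for a $\theta$-link from $a$ to $b$ with label $u$. Otherwise it holds if $z'=z$.
\end{itemize}
Nodes have polynomial length, and all these data are decidable in polynomial time. So circuits for them can be constructed in polynomial time. By Lemmas~\ref{lem:sound} and~\ref{lem:complete}, it suffices to show that the system is solvable iff $\exists$ wins some initial position.

Suppose that she does, and fix a history-free winning strategy. No counter overflows in a play that follows it. Indeed, an overflow of $n_p$ requires $N+1$ visits to main positions of priority $p$ with no greater priority in between. Two of these positions coincide, which yields a losing cycle. The nodes reached in such plays thus form a set $S$ that meets $I$. Her answers to the first challenge show (S2). Her answer $\Theta$ to the second satisfies $\Theta\cup\{\emptyset,e\}\subseteq\Theta_z(S)$, which shows (S1).

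Conversely, let $S$ be stable and meet $I$. Player $\exists$ maintains the counters and stays in $S$. She answers the first challenge by (S2), and the second by playing the forward labels in $\Theta_z(S)$, which is legal by (S1). If the greatest recurring priority $p$ of a resulting play were odd, then $n_p$ would be reset finitely often and incremented infinitely often. This is impossible, so she wins.
\end{proof}

\section{An Exact Criterion for Exponential Time}\label{sec:main}

We can now collect the results. The first theorem holds for all logics.

\begin{thm}[Upper bound]\label{thm:upper}
For every logic $L$,
\[
\GSat(L)\lep\MSat(L)\lep\TSat(L)\lep\Iter(L).
\]
Hence satisfiability in the two-way coalgebraic $\mu$-calculus is in \Exp{} whenever $\Iter(L)$ is, and in particular whenever $\Strict(L)$ is.
\end{thm}
\begin{proof}
Combine Lemmas~\ref{lem:nu}, \ref{lem:elim} and~\ref{lem:strict}.
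\end{proof}

\begin{thm}[Exact criterion]\label{thm:exact}
Let $L$ be a logic.
\begin{enumerate}
\item If $L$ has boxes, then $\MSat(L)$ and $\GSat(L)$ are polynomial-time equivalent. If $L$ is also branching, then they are polynomial-time equivalent to $\TSat(L)$ and $\Iter(L)$.
\item If $L$ has boxes or has the OSPMP, then either all or none of $\Iter(L)$, $\TSat(L)$, $\MSat(L)$ and $\GSat(L)$ are in \Exp.
\end{enumerate}
\end{thm}
\begin{proof}
Let $L$ have boxes. Lemmas~\ref{lem:elim} and~\ref{lem:global} give $\MSat(L)\lep\GSat(L)$. If $L$ is branching, then Lemmas~\ref{lem:pure} and~\ref{lem:global} give $\Iter(L)\lep\GSat(L)$. With Theorem~\ref{thm:upper}, this proves the first claim, and the second for branching logics with boxes.

In all other cases of the second claim, $L$ has the OSPMP. If $\GSat(L)$ is in \Exp, then so is $\Sat(L)$, hence $\Strict(L)$ by Lemma~\ref{lem:small}, and hence $\Iter(L)$ by Lemma~\ref{lem:strict}. Theorem~\ref{thm:upper} closes the cycle.
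\end{proof}

The first claim transfers upper and lower bounds for every class closed under polynomial-time reductions, such as \textsc{NExpTime} or \textsc{ExpSpace}. From Theorem~\ref{thm:upper} and Example~\ref{ex:logics}, we obtain concrete bounds; we are not aware of earlier proofs of the first two.

\begin{cor}\label{cor:examples}
Satisfiability is in \Exp{} for the following logics, extended with the modalities `in some predecessor' and `in all predecessors':
\begin{enumerate}
\item the two-valued probabilistic $\mu$-calculus with monotone polynomial inequalities, over Markov chains;
\item the graded $\mu$-calculus with polynomial inequalities, over multigraphs;
\item the alternating-time $\mu$-calculus, over concurrent game structures.
\end{enumerate}
\end{cor}

Our criterion has an exact meaning for logics without boxes as well, since a box can always be adjoined. We use a variant of the supported companion of Enqvist, Seifan and Venema~\cite{ESV17}.

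\begin{defi}[Adjoining a box]
The logic $L^\Box$ arises from $L$ by replacing $F_0$ with the functor
\[
F_0^\Box X=\{(t,K)\mid\emptyset\ne K\subseteq X,\ t\text{ is in the image of }F_0K\to F_0X\},
\]
where $F_0^\Box g(t,K)=(F_0g(t),g[K])$. The old modalities read $t$. There is a new relational modality $\Box$, with dual $\Diamond$, where $(t,K)\models\Box(B)$ iff $K\subseteq B$.
\end{defi}

By naturality, whether $(t,K)$ satisfies a modality depends only on the intersections of its arguments with $K$. So $\Box$ is a box for every modality. A formula or one-step pair of $L$ is satisfiable in $L$ iff it is satisfiable in $L^\Box$, since we can take $K$ to be the whole set.

\begin{prop}[The criterion for arbitrary logics]\label{prop:box}
Let $L$ be a logic.
\begin{enumerate}
\item Let $(\gamma,\Theta)$ be a one-step pair of $L^\Box$, let $\gamma'$ consist of its literals from $L$, and let $K$ be the set of $u\in\Theta$ that contain all $v$ with $\Box v\in\gamma$. The pair is satisfiable iff $K\neq\emptyset$, $K$ meets $\sem v$ for all $\Diamond v\in\gamma$, and $(\gamma',K\cup\{\emptyset\})$ is satisfiable in $L$.
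\item $\Iter(L)$ is in \Exp{} iff $\MSat(L^\Box)$ is.
\end{enumerate}
\end{prop}
\begin{proof}
(1) A witness $(t,K')$ has $K'\subseteq K$, and $t$ comes from an element over $K'$ that satisfies $\gamma'$ by naturality. This gives necessity. For sufficiency, transport a witness for $(\gamma',K\cup\{\emptyset\})$ into $K$, include the result into $\Theta$, and pair it with $K$.

(2) By Theorem~\ref{thm:exact}, it suffices to show that $\Iter(L)$ and $\Iter(L^\Box)$ are polynomial-time equivalent. The first is a special case of the second. Given a system over $L^\Box$, take as new nodes all pairs $(u,z)$ with $u\subseteq V$. Such a node carries the $L$-literals of $\gamma_z$; initiality and the old side relations ignore $u$. There is an edge labelled $u'$ from $(u,z)$ to $(u',z')$ if $E(z,u',z')$ and $u'$ contains all $v$ with $\Box v\in\gamma_z$. Further side relations demand such an edge with $v\in u'$ for each $\Diamond v\in\gamma_z$, and at least one such edge if $\gamma_z$ contains a $\Box$-literal. By (1), a stable set $S$ gives the stable set $\Pow(V)\times S$, and a stable set of the new system projects to a stable set of the old one.
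\end{proof}

\section{Separating the Criteria}\label{sec:sep}

We finally show that the results above are sharp. We build logics whose modalities evaluate prescribed monotone operators, and choose the operators so that their difficult arguments cannot be generated by small formulae.

\paragraph{Operator logics}
For $m\ge1$, put $W_m=\{0,1\}^{m+1}$, with coordinates $0,\dots,m$. Reading the first $m$ bits as a number, we identify $W_m$ with the subset $\{0,\dots,2^m-1\}\times\{0,1\}$ of $\Nat\times\{0,1\}$. An \emph{$m$-tuple} over $X$ is a family $A$ of sets $A_i^b\subseteq X$, for $0\le i\le m$ and $b\in\{0,1\}$. Its \emph{pattern} is
\[
\pat(A)=\{w\in W_m\mid\textstyle\bigcap_{i\le m}A_i^{w_i}\ne\emptyset\}.
\]

\begin{defi}[Operator logics]
Let $f=(f_m)_{m\ge1}$ be a family of monotone maps $f_m\colon\Pow(W_m)\to\Pow(W_m)$. In the logic $L_f$, the set $F_0X$ consists of the pairs $(o,(N_m)_{m\geq 1})$, where $o\in\{0,1\}^\Nat$ and each $N_m$ is an upward closed set of $m$-tuples over $X$ such that
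\[
o|_m:=(o_0,\dots,o_m)\in f_m(\pat(A))\qquad\text{for all }A\in N_m .
\]
A map $g$ acts by keeping $o$ and replacing $N_m$ with $\{B\mid g^{-1}[B]\in N_m\}$. Besides the atoms, we have nullary modalities $\mathsf o_i^b$, stating that $o_i=b$, and modalities $\hearts_m$ of arity $2(m+1)$ and size $O(m)$, with their duals. Here $\hearts_m(A)$ states that $A\in N_m$.
\end{defi}

The action on maps is well defined because $\pat(g^{-1}[B])\subseteq\pat(B)$ and $f_m$ is monotone. For a literal $\hearts_m(\vec v)$ in a one-step pair, we call $\pat(\sem{\vec v})\subseteq W_m$ its \emph{query}. The pair is satisfiable in $L_f$ iff
\begin{enumerate}
\item[(O1)] the nullary literals can be satisfied with an $o$ such that $o|_m\in f_m(U)$ for each $\hearts_m$-literal with query $U$, and
\item[(O2)] for all literals $\hearts_m(\vec v)$ and $\overline{\hearts}_m(\vec v\,')$ in the pair, $\sem{v_j}\cap\sem{v'_j}\neq\emptyset$ at some argument position $j$.
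\end{enumerate}
Necessity is immediate. For sufficiency, let $N_m$ be the upward closure of the tuples $\sem{\vec v}$ of the $\hearts_m$-literals.

So a pair can be decided in exponential time once the values of $f$ at its queries are known. By Proposition~\ref{prop:box}, the same holds in $L_f^\Box$, with the queries taken over $K\cup\{\emptyset\}$. For pairs without $\Box$ and $\Diamond$, the two notions of query agree.

\paragraph{Type elimination}
Given basic formulae $(\phi,\psi)$ of any logic, let $M$ be the set of their subformulae that begin with a modality. For $z\subseteq M$, write $z\vdash\alpha$ if $\alpha$ is propositionally true when exactly the members of $z$ are. Take variables $v_{\theta,i}$ for the argument positions of each $\theta\in M$. Let $\gamma_z$ consist of the literals that correspond to the members of $z$, and let $u(z)$ be the set of $v_{\theta,i}$ whose argument $\alpha$ satisfies $z\vdash\alpha$. The \emph{run} on $(\phi,\psi)$ is the sequence
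\[
S_0=\{z\mid z\vdash\psi\},\qquad S_{i+1}=\{z\in S_i\mid(\gamma_z,\Theta_i)\text{ is satisfiable}\},
\]
where $\Theta_i=\{\emptyset\}\cup\{u(z)\mid z\in S_i\}$. In the next lemma, nullary modalities have modal depth $1$.

\begin{lem}[Type elimination, cf.~\cite{KPS22}]\label{lem:types}
We have $(\phi,\psi)\in\GSat$ iff $z\vdash\phi$ for some $z\in\bigcap_iS_i$. If $\psi=\top$ and $\phi$ has modal depth at most $h$, then $\phi\in\Sat$ iff $z\vdash\phi$ for some $z\in S_h$.
\end{lem}
\begin{proof}
Let $\psi$ hold throughout a coalgebra, and put $z(x)=\{\theta\in M\mid x\models\theta\}$. By induction and transport along $x\mapsto u(z(x))$, all $z(x)$ lie in all $S_i$. This gives both implications from left to right.

Conversely, for $z\in S_{i+1}$, transport a witness for $(\gamma_z,\Theta_i)$ along a map $g\colon\Theta_i\to S_i$ with $u'\subseteq u(g(u'))$ for all $u'$. Once the run is stationary, this defines a coalgebra on $\bigcap_iS_i$. In it, $z\vdash\alpha$ implies $z\models\alpha$, by induction on subformulae $\alpha$. For the second claim, use the disjoint union of $S_h,\dots,S_0$, with each layer pointing into the next and an arbitrary structure on $S_0$. The same induction applies on layer $S_i$ to formulae of depth at most $i$.
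\end{proof}

For operator logics, the \emph{queries of round $i$} are those of the pairs $(\gamma_z,\Theta_i)$, for all $z\subseteq M$. If the input is a bit string of length $n$, then $|M|\le n$, and $\hearts_m$ occurs only for $m\le n$. The run is stationary after $2^n$ rounds, so it has at most $n2^n(2^n+1)\le2^{3n}$ distinct queries.

\paragraph{Rules and blocks}
A set $U\subseteq\Nat\times\{0,1\}$ is \emph{consistent} if it is the graph of a partial function. A \emph{rule} is a pair $(B,Y)$ of finite subsets of $\Nat\times\{0,1\}$, and $U$ \emph{triggers} it if $U$ is consistent and $B\subseteq U$. A set $R$ of rules defines monotone maps
\[
f^R_m(U)=\begin{cases}
W_m\cap\bigcup\{Y\mid U\text{ triggers }(B,Y)\in R\}&\text{if $U$ is consistent,}\\
W_m&\text{otherwise.}
\end{cases}
\]
Write $L_R$ for the resulting operator logic, and call a run for $L_R^\Box$ an \emph{$R$-run}. On inputs from $L_R$, this is also the run for $L_R$. Induction on rounds shows:
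\begin{quote}
$(\dagger)$\quad Let $R'\subseteq R$. Suppose that in one of the two runs on a given input, no query before round $i$ triggers a rule in $R\setminus R'$. Then the $R$-run and the $R'$-run have the same sets $S_0,\dots,S_i$, and the same queries up to and including round $i$.
\end{quote}

For $j\ge1$, a \emph{$j$-block} is the graph of a function $\{2j^2,\dots,2(j+1)^2-1\}\to\{0,1\}$; its \emph{first bit} is the value at $2j^2$. Let $m_j=O(\log(j+1))$ be the least $m$ with $2^m\ge2(j+1)^2$, so that $j$-blocks are subsets of $W_{m_j}$.

\begin{lem}[Unqueried blocks]\label{lem:block}
Given $j\ge1$, a bit $b$ and a finite set $R$ of rules, one can compute a $j$-block $B(j,b,R)$ with first bit $b$ that is not contained in any consistent query of an $R$-run on an input of length at most $j$. The time needed is $2^{\mathrm{poly}(j)}$ times a polynomial in the size of $R$.
\end{lem}
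\begin{proof}
These runs have fewer than $2^{j+1}\cdot2^{3j}$ queries in total, and we can list them within the stated time. Each consistent query contains at most one $j$-block, while $2^{4j+1}$ of the $j$-blocks have first bit $b$.
\end{proof}

\begin{thm}[The strict hypothesis is not necessary]\label{thm:notnec}
There is a logic $L$ with boxes such that $\Iter(L)$, $\TSat(L)$ and $\MSat(L)$ are in \Exp, while every algorithm for $\Strict(L)$ takes time $2^{2^{\Omega(\size(\gamma))}}$ on infinitely many inputs $(\gamma,\Theta)$.
\end{thm}
\begin{proof}
Let $\mathcal M_1,\mathcal M_2,\dots$ be a standard enumeration of Turing machines in which each occurs infinitely often. Put $R_0=\emptyset$. For $j\ge1$, put $B_j=B(j,0,R_{j-1})$ and $m=m_j$, and consider the one-step pair
\[
\pi_j=\Big(\big\{\hearts_m\big((v_i^b)_{i,b}\big)\big\},\ \{\emptyset\}\cup\big\{\{v_0^{w_0},\dots,v_m^{w_m}\}\mid w\in B_j\big\}\Big),
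\]
whose query is $B_j$. If $\mathcal M_j$ rejects $\pi_j$ within $2^j$ steps, obtain $R_j$ by adding the rule $(B_j,\{(0,0)\})$ to $R_{j-1}$. Otherwise put $R_j=R_{j-1}$. Let $R=\bigcup_jR_j$ and $L=L_R^\Box$.

By (O1), $\pi_j$ is satisfiable iff $f^R_m(B_j)\ne\emptyset$. Distinct blocks have disjoint domains, so this holds iff $\mathcal M_j$ rejects $\pi_j$ within $2^j$ steps. A correct machine therefore takes more than $2^j$ steps on $\pi_j$ for infinitely many $j$. The literal in $\pi_j$ has size $O(m_j)$, and $j=2^{\Omega(m_j)}$. This proves the lower bound.

Now take an instance of $\GSat(L)$ of length $n$. For $j\geq n$, no consistent query of its $R_{j-1}$-run contains $B_j$, so by $(\dagger)$ its $R_j$-run is the same as its $R_{j-1}$-run. By induction, all these runs equal the $R_{n-1}$-run, whose queries consequently trigger no rule in $R\setminus R_{n-1}$. By $(\dagger)$ again, the $R$-run equals the $R_{n-1}$-run. The set $R_{n-1}$, and then this run, can be computed in time $2^{\mathrm{poly}(n)}$. So $\GSat(L)$ is in \Exp{} by Lemma~\ref{lem:types}, and Theorem~\ref{thm:exact} applies.
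\end{proof}

In the second construction, each block unlocks the next. A least fixpoint can follow this chain for exponentially many steps. Nested modalities can advance along it only polynomially often, and so can a global assumption without boxes.

\begin{thm}[Weaker hypotheses do not suffice]\label{thm:notsuff}
There is a logic $L$ such that
\begin{enumerate}
\item $\GSat(L)$ is in \Exp, but $\MSat(L)$ is \TwoExp-complete; and
\item $\Sat(L^\Box)$ is in \Exp, but $\GSat(L^\Box)$ and $\MSat(L^\Box)$ are \TwoExp-complete.
\end{enumerate}
Hardness of $\MSat(L)$ holds already for formulae with a single least fixpoint.
\end{thm}
\begin{proof}
By padding, there is a set $H$ of positive integers that is \TwoExp-complete under binary coding, and for which $j\in H$ can be decided in time $2^{O(j)}$. Let $b_j$ be $1$ if $j\in H$, and $0$ otherwise. Put $B_0=\emptyset$, $R_0=\emptyset$, and
\[
B_j=B(j,b_j,R_{j-1}),\qquad R_j=R_{j-1}\cup\{(B_{j-1},B_j)\}\qquad(j\ge1).
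\]
Then $R_j$ is computable in time $2^{\mathrm{poly}(j)}$. Let $R=\bigcup_jR_j$ and $L=L_R$.

\emph{Upper bounds.} Consider the $R$-run on an input of length $n$. Call a round \emph{fresh} if it has a consistent query that is not contained in any consistent query of an earlier round. Let $k(i)$ be the number of fresh rounds among $0,\dots,i$. We claim that no consistent query $U$ of round $i$ contains a block $B_j$ with $j\ge n+k(i)$.

We use induction on $i$. If round $i$ is not fresh, then $U$ is contained in an earlier consistent query, and we are done. If it is fresh, then $k(i')\le k(i)-1$ for all $i'<i$. Let $j\ge n+k(i)$. The rules in $R\setminus R_{j-1}$ are the $(B_l,B_{l+1})$ with $l\ge j-1$, and for these we have $l\ge n+k(i')$ whenever $i'<i$. By induction, none of them is triggered before round $i$. By $(\dagger)$, $U$ is a query of the $R_{j-1}$-run. As $n\le j$, the choice of $B_j$ gives $B_j\not\subseteq U$, proving the claim.

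Consequently, as long as $k(i)\le n$, only rules in $R_{2n}$ are triggered, and the run can be computed in exponential time. For $\Sat(L^\Box)$, Lemma~\ref{lem:types} requires at most $n$ rounds, so this problem is in \Exp.

For $\GSat(L)$, there are no boxes in the input. So each $\theta\in M$ beginning with some $\hearts_m$ contributes just one query per round, its pattern over $\Theta_i$. These queries decrease with $i$, because the $\Theta_i$ do. Hence $\theta$ can make a round fresh only once, namely when its query is first consistent. There are thus at most $n$ fresh rounds, and $\GSat(L)$ is in \Exp.

Membership of the remaining problems in \TwoExp{} follows from Lemma~\ref{lem:small}, Lemma~\ref{lem:strict} and Theorem~\ref{thm:upper}.

\emph{Lower bounds.} Given $j$, let $m=m_j$, and let $P$ be the least fixpoint of $f^R_m$. The set $W_m\cap\bigcup_lB_l$ is consistent and is a prefixpoint, so it contains $P$. By induction, $P$ contains $B_1,\dots,B_j$. So the element $w=(2j^2,1)$ of $W_m$ is in $P$ iff $j\in H$. Put
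\[
\Phi=\mu X.\,\hearts_m\big((X\wedge\mathsf o_i^b)_{i,b}\big),\qquad\chi_j=\Phi\wedge\bigwedge_{i\le m}\mathsf o_i^{w_i}.
\]
The formula $\chi_j$ is computable in polynomial time from the binary code of $j$. We show that it is satisfiable iff $w\in P$.

In any coalgebra, let $A$ be the set of states with $o|_m\in P$. The tuple $(A\cap\sem{\mathsf o_i^b})_{i,b}$ has its pattern contained in $P$. Every state that satisfies $\hearts_m$ of this tuple therefore has $o|_m\in f^R_m(P)=P$. So $A$ is a prefixpoint for $\Phi$, and satisfiability of $\chi_j$ implies $w\in P$.

Conversely, let $w\in P$, and write $P=\bigcup_kP_k$ with $P_0=\emptyset$ and $P_{k+1}=f^R_m(P_k)$. We define a coalgebra on $P$. At $y\in P_{k+1}\setminus P_k$, put $o|_m=y$, and let $N_m$ be the upward closure of the tuple of sets $\{y'\in P_k\mid y'_i=b\}$. All other $N_{m'}$ are empty. This is permitted, since the tuple has pattern $P_k$. By induction on $k$, all states in $P_k$ satisfy $\Phi$. So $w\models\chi_j$.

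Thus $H\lep\MSat(L)\lep\MSat(L^\Box)\lep\GSat(L^\Box)$, where the last step is Theorem~\ref{thm:exact}.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have reduced satisfiability in the two-way coalgebraic $\mu$-calculus to iterated one-step satisfiability, which gives the \Exp{} bound of Hausmann and Schr\"oder for a richer language and under a strictly weaker hypothesis. For logics with boxes or small one-step models, this hypothesis is necessary, and it amounts to an \Exp{} bound on reasoning under global assumptions. With boxes, that problem is even polynomial-time equivalent to satisfiability in the $\mu$-calculus. Neither the global assumptions nor the restriction on the logic can be dropped from this characterization.

Two questions remain open. For logics with neither boxes nor the OSPMP, an \Exp{} bound on $\Iter(L)$ is necessary for the $\mu$-calculus of $L^\Box$ to be in \Exp, but we have not determined whether it is necessary for that of $L$ itself. Also, our separating logics use modalities of unbounded arity, and we have not settled the corresponding separations for bounded arity.

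\end{document}
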